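\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pogorelov estimates through the trace]
{A short proof of the Pogorelov estimates for sum-of-Hessians equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pogorelov interior estimates of Dong, Xu and Zhang for sum-of-Hessians equations. The largest eigenvalue of the Hessian is replaced by the trace. The concavity inequality needed for the trace follows from a classical identity for $\s_k/\s_{k-1}$ and the Cauchy--Schwarz inequality. A single argument covers dynamically semi-convex solutions, with any constant $\de<1/(n-1)$, and all admissible solutions when the highest order $k$ satisfies $2k>n$. In particular it covers $k=n-1$ and $k=n$.
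\end{abstract}

\maketitle

\section{Introduction}

Pogorelov \cite{Po} showed that the Hessian of a convex solution of the Monge-Amp\`ere equation with zero boundary values is bounded by a negative power of $|u|$. Estimates of this type were obtained for $k$-Hessian equations by Chou and Wang \cite{CW}. If the right-hand side depends on the gradient, or if the bound is required to be independent of the gradient, the third order terms in the maximum principle are much harder to control. Li, Ren and Wang \cite{LRW} treated $(k+1)$-convex solutions, and Zhang \cite{Zhang} treated semi-convex ones. Dong, Xu and Zhang \cite{DXZ} weakened the convexity assumption further and allowed sums of Hessian operators. This paper gives a short proof of their estimates.

We first fix the setting. Let $n\geqslant 3$, $2\leqslant k\leqslant n$, $0\leqslant m<k$ and $a\in\R^m$, with $a_1=0$ if $m=0$. Write $\s_j$ for the $j$-th elementary symmetric function, and put
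\[
F(\la)=\s_k(\la)+\sum_{r=1}^m a_r\s_{k-r}(\la),\qquad \la\in\R^n .
\]
Let $F(D^2u)$ be the value of $F$ at the vector $\la$ of eigenvalues of $D^2u$. On a bounded domain $\Omega\subset\R^n$ we study
\begin{equation}\label{eq1}
\left\{\begin{aligned}
F(D^2u)&=\psi(x,u,\nabla u) &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\psi\in C^2(\overline\Omega\times\R\times\R^n)$ and $\psi>\psi_0>0$. The following Real Root Hypothesis, which comes from \cite{LRW2}, is assumed throughout.
\begin{enumerate}
\item[(RR)] The roots $y_1,\dots,y_m$ of $t^m+\sum_{r=1}^m(-1)^ra_rt^{m-r}$ are real.
\end{enumerate}
Then $a_r=\s_r(y)$ and therefore, as observed in \cite{DXZ},
\begin{equation}\label{lift}
F(\la)=\s_k(\la,y).
\end{equation}
Let $\Gamma_j^N=\{x\in\R^N:\s_1(x),\dots,\s_j(x)>0\}$ be the G{\aa}rding cone. A solution is called \emph{admissible} if it satisfies one of two conditions:
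\begin{enumerate}
\item[(1)] $(\la,y)\in\Gamma_k^{n+m}$ at every point, and $y_1,\dots,y_m\geqslant0$;
\item[(2)] $\la\in\Gamma_{k-1}^n$ at every point, and $a_1,\dots,a_m\geqslant 0$.
\end{enumerate}

\begin{theorem}\label{thm1}
Let $u\in C^4(\Omega)\cap C^1(\overline\Omega)$ be an admissible solution of \eqref{eq1}. Suppose that either
\begin{enumerate}
\item[(A)] $2k>n$; or
\item[(B)] $\la_{\min}(D^2u)\geqslant-\de\Delta u$ in $\Omega$, for some $0\leqslant\de<\frac1{n-1}$.
\end{enumerate}
Then
\[
(-u)^\alpha|D^2u|\leqslant C\quad\text{in }\Omega .
\]
The positive constants $\alpha$ and $C$ are determined by $n$, $k$, $m$, $\de$, $\psi_0$, $\|a\|$, $\|\psi\|_{C^2}$ and $\|u\|_{C^1}$. They do not otherwise depend on $\Omega$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $u\in C^4(\Omega)\cap C(\overline\Omega)$ be an admissible solution of \eqref{eq1} with $\psi=\psi(x)$. If {\rm(A)} or {\rm(B)} holds, then
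\[
(-u)^\beta|D^2u|\leqslant C\quad\text{in }\Omega .
\]
The positive constants $\beta$ and $C$ are determined by $n$, $k$, $m$, $\de$, $\psi_0$, $\|a\|$, $\|\psi\|_{C^2}$, $\|u\|_{C^0}$ and $\operatorname{diam}\Omega$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{DXZ}. There, (A) is restricted to $k\in\{n-1,n\}$, and $\de$ in (B) is an unspecified small constant. The usual rescaling argument \cite{BCGJ,LRW} gives a Liouville theorem.

\begin{corollary}\label{cor}
Let $u$ be a smooth admissible solution of $F(D^2u)=1$ in $\R^n$ for which {\rm(A)} or {\rm(B)} holds. If $u\geqslant C_1|x|^2-C_2$ with $C_1>0$, then $u$ is a quadratic polynomial.
\end{corollary}

The proof in \cite{DXZ} applies the maximum principle to $\log\la_{\max}$. It rests on two concavity inequalities. The first refines that of Zhang \cite{Zhang} and requires a long analysis of the relative sizes of the eigenvalues. The second, for $k=n-1$, builds on the first; it extends work of Ren and Wang \cite{RW} and uses ideas of Lu and Tsai \cite{LT}.

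For $m=0$ there has since been further progress. Yan \cite{Yan} proved a Jacobi inequality for $\log\la_{\max}$ when $n/2<k<n$, using an optimal constrained concavity estimate in one region and G{\aa}rding root coordinates in another. Independently, Yang \cite{Yang} obtained curvature estimates for $3\leqslant k<n<2k$ by combining fractional-linear transformations of hyperbolic polynomials with Zhang's inequality. Wang \cite{Wang} proved Case (A) of Theorem \ref{thm2} for $\s_k(D^2u)=1$. The range $2k>n$ is thus due to these authors. Hu and Jiao \cite{HJ} proved the Liouville theorem for $\s_k(D^2u)=1$ for every $k$, by a boundary barrier and the estimates of \cite{CW}. These results do not include Case (B) of Theorem \ref{thm1} when $2k\leqslant n$.

Here we work with the smooth function $H=\Delta u+a_1$ and prove a Jacobi inequality for $\log H$. The idea of using the trace comes from the case $k=2$, $m=0$. In that case such an inequality was proved by Qiu \cite{Qiu} for $n=3$, and by Shankar and Yuan \cite{SY} for $n=4$ and, under dynamic semi-convexity, for $n\geqslant5$. Our contribution is the inequality for general $k$, Lemma \ref{key}, and its proof. There is one quadratic form for each eigenvalue $\la_l$. If $\la_l<0$, it is handled by a direct application of the Cauchy--Schwarz inequality, and this is the only place where $\de$ matters. If $\la_l\geqslant0$, it is handled by the identity with which Marcus and Lopes \cite{ML} and Huisken and Sinestrari \cite{HS} proved the concavity of $\s_k/\s_{k-1}$. The recursion coming from that identity is iterated in \cite{Zhang,DXZ}; we use one step of it. The eigenvalues are never ordered, perturbed or assumed large in this lemma, and Case (A) becomes a consequence of the proof of Case (B). The weights in our test functions are those of \cite{LRW,DXZ}.

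Section 2 lists the classical facts that we use. Section 3 contains the concavity inequality and the Jacobi inequality. Sections 4 and 5 derive the two theorems in Case (B) under Condition (1). Sections 6 and 7 reduce Case (A) and Condition (2) to that argument.

\section{Preliminaries}

For $x\in\R^N$, let $x|i$ be the vector obtained by replacing $x_i$ with $0$. We set $\s_0=1$, $\s_j=0$ for $j<0$ or $j>N$, $\Gamma_0^N=\R^N$, $\one=(1,\dots,1)$ and $q_j=\s_j/\s_{j-1}$.

\begin{lemma}\label{basic}
Let $j\geqslant1$ and $x\in\R^N$.
\begin{enumerate}
\item We have $\s_j=\s_j(x|i)+x_i\s_{j-1}(x|i)$ for each $i$, and
\begin{gather*}
\sum_i\s_{j-1}(x|i)=(N-j+1)\s_{j-1},\qquad \sum_ix_i\s_{j-1}(x|i)=j\s_j,\\
\sum_ix_i^2\s_{j-1}(x|i)=\s_1\s_j-(j+1)\s_{j+1}.
\end{gather*}
\item $\Gamma_j^N$ is an open convex cone, stable under the addition of vectors with nonnegative entries. If $x\in\Gamma_j^N$, then $x|i\in\Gamma_{j-1}^N$.
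\item $\s_j^{1/j}$ is concave on $\Gamma_j^N$, and $q_j$ is concave on $\Gamma_{j-1}^N$.
\item On $\Gamma_{j-1}^N$ we have $q_j\leqslant\frac{N-j+1}{jN}\s_1$. On $\Gamma_j^N$, $j\geqslant2$, we have $\s_{j-1}^{j-1}\geqslant c\,\s_1\s_j^{j-2}$ with $c=c(N,j)>0$.
\end{enumerate}
\end{lemma}

Part (1) follows by expansion. For (2) and (3), see \cite{Ga} and \cite[Section 2]{HS}. Part (4) follows from Newton's inequalities, which say that $\frac{i}{N-i+1}q_i$ is nonincreasing for $1\leqslant i\leqslant \min\{j,N\}$ on $\Gamma_{j-1}^N$. No other result is quoted in the proofs of Theorems \ref{thm1} and \ref{thm2}.

Until Section 7 we assume Condition (1). Write
\[
\hat\la=(\la,y),\quad H=\s_1(\hat\la)=\s_1(\la)+a_1,\quad
F_i=\frac{\partial F}{\partial\la_i},\quad
F_{ij}=\frac{\partial^2F}{\partial\la_i\partial\la_j},\quad
G_i=\frac{F_i}{F}.
\]
By \eqref{lift} and Lemma \ref{basic} (2), $F_i>0$, $F_{ii}=0$, and $F_{ij}>0$ for $i\neq j$.

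\begin{lemma}\label{elem}
There is $c=c(n,k,m)>0$ such that
\[
|\la|\leqslant H,\qquad G_i\geqslant\frac1H,\qquad
\sum_{i=1}^nG_i\la_i\leqslant k,\qquad
\sum_{i=1}^nG_i\geqslant c\Big(\frac HF\Big)^{\frac1{k-1}}.
\]
\end{lemma}

\begin{proof}
We use Lemma \ref{basic}. First, $H^2-|\hat\la|^2=2\s_2(\hat\la)>0$. Second,
\[
1/G_i=\la_i+q_k(\hat\la|i)\leqslant\la_i+\s_1(\hat\la|i)=H.
\]
Third, the terms with $i>n$ in $\sum_i\hat\la_i\s_{k-1}(\hat\la|i)=kF$ are nonnegative. Finally, $\s_{k-1}(\hat\la|i)\leqslant\s_{k-1}(\hat\la)$ for $i>n$, so
\[
\sum_{i=1}^nF_i\geqslant(n-k+1)\s_{k-1}(\hat\la)\geqslant cH^{\frac1{k-1}}F^{\frac{k-2}{k-1}}.\qedhere
\]
\end{proof}

\section{A Key Concavity Lemma}

Let $x\in\Gamma_{k-1}^N$ and $\zeta\in\R^N$, where $N\geqslant 2$. A prime denotes differentiation with respect to $x$ in the direction $\zeta$. Put
\[
S=\s_1(x)>0,\qquad h=q_k(x),\qquad p_i=\frac{\s_{k-2}(x|i)}{\s_{k-1}(x)}>0 .
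\]
We use the inner product $\ip{\eta}{\eta^*}=\sum_ip_i\eta_i\eta_i^*$ and its norm $\|\cdot\|$. Set
\[
b=(\log\s_{k-1})'=\ip{\one}{\zeta},\qquad E=2\|\zeta\|^2-h''.
\]
By Lemma \ref{basic} (1) we have $\partial h/\partial x_i=1-(x_i+h)p_i$, and
\begin{equation}\label{id}
\ip{\one}{x}=k-1,\qquad \|x\|^2=S-kh,\qquad S'-h'=\ip{x}{\zeta}+hb .
\end{equation}

\begin{lemma}\label{quot}
We have $E\geqslant2\|\zeta\|^2$. Moreover, with $\mu=\max\{-h,0\}$,
\begin{equation}\label{quot1}
\big(\ip{x}{\zeta}-\mu b\big)^2\leqslant\frac{k+1}{2k}\,(S+\mu)\,E .
\end{equation}
\end{lemma}

\begin{proof}
The functions $v_i=1/p_i=x_i+q_{k-1}(x|i)$ are concave in $x$, by Lemma \ref{basic} (2) and (3). The middle formula in \eqref{id} is the identity of \cite{ML,HS},
\[
S-kh=\sum_i\frac{x_i^2}{v_i}.
\]
Differentiate it twice. With $z_i=\zeta_i-x_iv_i'/v_i$, we get
\begin{equation}\label{diff}
S'-kh'=\ip{x}{\zeta+z},\qquad
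-kh''=2\|z\|^2-\sum_i\frac{x_i^2v_i''}{v_i^2}\geqslant2\|z\|^2 .
\end{equation}
Hence
\begin{equation}\label{E}
\|\zeta\|^2+\tfrac1k\|z\|^2\leqslant \tfrac12E .
\end{equation}
If $h\geqslant0$, then $\mu=0$ and $\|x\|^2\leqslant S$, so \eqref{quot1} follows from the Cauchy--Schwarz inequality.

Let $h=-\mu<0$. We will express $b$ through $\zeta$ and $z$. Put
\[
\rho=q_{k-1}(x)>0,\qquad D=(k-1)\rho+k\mu,\qquad e=x+\rho\one-v .
\]
Eliminating $h'$ between \eqref{id} and \eqref{diff} gives
$(k-1)(\ip{x}{\zeta}-S')=k\mu b+\ip{x}{z}$. Since $S'=\ip{v}{\zeta}$, this says that
\begin{equation}\label{b}
Db=(k-1)\ip{e}{\zeta}-\ip{x}{z}.
\end{equation}
From \eqref{id} and $\rho\sum_ip_i=N-k+2$ we find $\ip{e}{x}=D$ and $\ip{e}{\one}=1$. The function $q_{k-1}$ is concave and homogeneous of degree one on $\Gamma_{k-2}^N$, hence superadditive. As $\sum_i(x|i)=(N-1)x$, it follows that
\[
\ip{e}{v}=\sum_i\big(\rho-q_{k-1}(x|i)\big)\geqslant N\rho-(N-1)\rho=\rho .
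\]
Therefore $\|e\|^2=D+\rho-\ip{e}{v}\leqslant D$.

Let $\tau=\mu/D\in(0,1/k)$. By \eqref{b},
\[
\ip{x}{\zeta}-\mu b=\ip{x-(k-1)\tau e}{\zeta}+\tau\ip{x}{z}.
\]
By the Cauchy--Schwarz inequality and \eqref{E}, the square of this quantity is at most $E/2$ times
\begin{align*}
\|x-(k-1)\tau e\|^2+k\tau^2\|x\|^2
&\leqslant(1+k\tau^2)(S+k\mu)-(k-1)\mu\big(2-(k-1)\tau\big)\\
&\leqslant\frac{k+1}{k}(S+\mu).
\end{align*}
In the last step we replaced $\tau$ by its upper bound $1/k$.
\end{proof}

For $0\leqslant\de<\frac1{n-1}$, define
\[
\theta=\max\Big\{1-\frac1{2k},\ \frac{1+(n-1)\de}{2}\Big\}<1,\qquad
\gamma=\frac{1-\theta}{1+\theta},\qquad K=\frac8{1-\theta}.
\]

\begin{lemma}\label{key}
Let $(\la,y)\in\Gamma_k^{n+m}$ with $y_1,\dots,y_m\geqslant0$, and let $l\leqslant n$ be an index with $\la_l\geqslant-\de H$. Then, for every $\xi\in\R^n$,
\begin{equation}\label{key1}
-\partial_\xi^2\log F+2\sum_{i\neq l}\frac{F_{il}}{F}\xi_i^2+K(\partial_\xi\log F)^2
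\geqslant(1+\gamma)\frac{G_l}{H}\Big(\sum_{i=1}^n\xi_i\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Delete the $l$-th entries of $(\la,y)$ and $(\xi,0)$, and call the resulting vectors $x$ and $\zeta$. Then $x\in\Gamma_{k-1}^{n+m-1}$, and we use the notation above. Put $t=\la_l$, $w=t+h$ and $g=\partial_\xi\log F$. We have
\[
F=\s_{k-1}(x)\,w,\qquad H=S+t,\qquad 0<w=\frac1{G_l}\leqslant H,\qquad \frac{F_{il}}F=\frac{p_i}w .
\]
In particular $\partial_\xi w=w(g-b)$. Let $Q$ be the sum of the first two terms in \eqref{key1}. The concavity of $\s_{k-1}^{1/(k-1)}$ gives
\begin{equation}\label{Q}
Q=-(\log\s_{k-1})''+(g-b)^2+\frac Ew\geqslant\frac{b^2}{k-1}+(g-b)^2+\frac Ew .
\end{equation}
Differentiating $H=w+S-h$ and using \eqref{id}, we also get
\begin{equation}\label{Y}
\sum_{i=1}^n\xi_i=wg+Y,\qquad\text{where }Y=\ip{x}{\zeta}-tb .
\end{equation}
We claim that
\begin{equation}\label{claim}
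Y^2\leqslant\theta H\Big(E+\frac k{k-1}wb^2\Big).
\end{equation}

\emph{Case 1: $t\geqslant0$.} Since $t+h>0$, we have $0\leqslant t-\mu\leqslant w$. By Lemma \ref{quot},
\begin{align*}
|Y|&\leqslant|\ip{x}{\zeta}-\mu b|+(t-\mu)|b|\\
&\leqslant\sqrt{\tfrac{k+1}{2k}(S+\mu)}\,\sqrt E+\sqrt{\tfrac{k-1}k(t-\mu)}\,\sqrt{\tfrac k{k-1}wb^2}.
\end{align*}
Both $\frac{k+1}{2k}$ and $\frac{k-1}k$ are at most $\theta$, and $(S+\mu)+(t-\mu)=H$. The Cauchy--Schwarz inequality gives \eqref{claim}.

\emph{Case 2: $-\de H\leqslant t<0$.} Let $I$ index the $n-1$ entries of $x$ that come from $\la$. For $i\in I$ we have $p_i(x_i-t)=1-F_i/F_l<1$. For $i\notin I$ we have $x_i\geqslant0$ and $\zeta_i=0$. Thus, by \eqref{id},
\begin{align*}
\sum_{i\in I}p_i(x_i-t)^2&=\sum_{i\in I}p_ix_i(x_i-t)+|t|\sum_{i\in I}p_i(x_i-t)\\
&\leqslant\ip{x}{x-t\one}+(n-1)|t|\\
&=H-kw+(n-1)|t|\leqslant2\theta H .
\end{align*}
Since $Y=\sum_{i\in I}p_i(x_i-t)\zeta_i$, we obtain $Y^2\leqslant2\theta H\|\zeta\|^2\leqslant\theta HE$. This proves \eqref{claim}.

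By \eqref{Q} and the triangle inequality in $\R^3$,
\[
\Big(\frac{b^2}{k-1}+b^2+\frac Ew\Big)^{1/2}\leqslant\sqrt Q+|g| .
\]
Combining this with \eqref{Y}, \eqref{claim} and $w\leqslant H$, we conclude that
\[
\frac{(\sum_i\xi_i)^2}{wH}\leqslant\big(\sqrt{\theta Q}+2|g|\big)^2
\leqslant\Big(\theta+\frac4K\Big)(Q+Kg^2)=\frac{Q+Kg^2}{1+\gamma}.\qedhere
\]
\end{proof}

We now apply this to a function $u\in C^4$ satisfying Condition (1), so that $H=\Delta u+a_1$. Put
\[
f=\log F(D^2u),\qquad \LL=\frac1F\sum_{i,j}\frac{\partial F}{\partial u_{ij}}\,\partial_{ij}.
\]
Subscripts on $u$, $f$, $H$ and $\log H$ denote partial derivatives. At a point where $D^2u$ is diagonal, $\LL=\sum_iG_i\partial_{ii}$.

\begin{lemma}[Jacobi inequality]\label{jacobi}
At a point where $D^2u$ is diagonal and $\la_{\min}\geqslant-\de H$,
\[
\LL\log H\geqslant\gamma\sum_iG_i(\log H)_i^2+\frac{\Delta f-K|\nabla f|^2}{H}.
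\]
\end{lemma}

\begin{proof}
Each $\s_j(D^2u)$ is a sum of principal minors. Differentiating twice, we get
\[
f_{ll}=\LL u_{ll}+\partial^2_{\xi^l}\log F-\sum_{i\neq j}\frac{F_{ij}}Fu_{ijl}^2,
\qquad \xi^l=(u_{11l},\dots,u_{nnl}).
\]
Here $\partial_{\xi^l}\log F=f_l$ and $\sum_i\xi_i^l=H_l$. The terms of the sum over $i\neq j$ are nonnegative, and we keep those with $i=l$ or $j=l$. Lemma \ref{key} then gives
\[
\LL u_{ll}\geqslant f_{ll}-Kf_l^2+(1+\gamma)\frac{G_lH_l^2}{H}.
\]
Sum over $l$ and use $\LL\log H=H^{-1}\LL H-\sum_lG_l(\log H)_l^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1} for Case (B)}

In this section and the next we use only the following hypothesis: there are constants $0\leqslant\de<\frac1{n-1}$ and $H_0\geqslant1+2a_1$ such that
\begin{equation}\label{star}
\la_{\min}\geqslant-\de H\quad\text{wherever }H\geqslant H_0 .
\end{equation}
Since $\Delta u\leqslant H$, Case (B) gives \eqref{star} with $H_0=1+2a_1$. By Lemma \ref{elem}, it suffices to estimate $H$.

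Two preliminary remarks apply to both theorems. First, $u<0$ in $\Omega$. Otherwise $u$ has an interior maximum, where all $\la_i\leqslant0$. Lemma \ref{basic} (2) then gives $(0,y)\in\Gamma_k^{n+m}$, whereas $\s_k(0,y)=0$ because $m<k$. Second, we may assume $u\in C^2(\overline\Omega)$: apply the estimate to $u+\epsilon$ on the components of $\{u<-\epsilon\}$, with $\psi$ translated accordingly, and let $\epsilon\to0$.

\begin{proof}
Let $M=\sup_\Omega|\nabla u|$, and let $L\geqslant1$ be a constant to be fixed below. The function
\[
P=\log H+\alpha\log(-u)+\frac L2|\nabla u|^2,\qquad \alpha=\frac2\gamma+4LM^2,
\]
has a maximum at some $x_0\in\Omega$. As $\alpha\geqslant1$, it is enough to bound $|u|H$ at $x_0$. We may suppose that $H(x_0)\geqslant H_0$ and that $D^2u(x_0)$ is diagonal. At $x_0$,
\begin{equation}\label{crit}
(\log H)_i+Lu_i\la_i=-\alpha\frac{u_i}u .
\end{equation}

Let $\varphi=\log\psi$, so that $f=\varphi(x,u,\nabla u)$. Below, $C$ depends on the data but not on $L$ or $\alpha$. Since $|\la|\leqslant H$ and $H\geqslant1$, the chain rule gives
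\[
\Delta f-K|\nabla f|^2\geqslant\sum_i\varphi_{u_i}H_i-CH^2,\qquad
\nabla u\cdot\nabla f\geqslant\sum_i\varphi_{u_i}u_i\la_i-C .
\]
Hence, by \eqref{crit},
\[
\frac{\Delta f-K|\nabla f|^2}H+L\,\nabla u\cdot\nabla f\geqslant-CH-CL-\frac{C\alpha}{|u|}.
\]
We also have $\frac12\LL|\nabla u|^2=\sum_iG_i\la_i^2+\nabla u\cdot\nabla f$, and $\LL u\leqslant k$ by Lemma \ref{elem}. Lemma \ref{jacobi} now yields
\begin{equation}\label{max1}
0\geqslant\LL P\geqslant\sum_iG_i\Big(\gamma(\log H)_i^2-\alpha\frac{u_i^2}{u^2}+L\la_i^2\Big)-C_0\Big(H+L+\frac{\alpha}{|u|}\Big),
\end{equation}
with $C_0$ independent of $L$ and $\alpha$. By \eqref{crit} and the choice of $\alpha$,
\[
\alpha\frac{u_i^2}{u^2}\leqslant\frac2\alpha(\log H)_i^2+\frac{2L^2M^2}\alpha\la_i^2
\leqslant\gamma(\log H)_i^2+\frac L2\la_i^2 .
\]
Since $G_i\geqslant1/H$ and $\Delta u=H-a_1\geqslant H/2$,
\[
\sum_iG_i\la_i^2\geqslant\frac{(\Delta u)^2}{nH}\geqslant\frac H{4n}.
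\]
Take $L=8n(C_0+1)$. Then \eqref{max1} gives $H\leqslant C_0(L+\alpha/|u|)$, which bounds $|u|H$ at $x_0$.
\end{proof}

\section{Proof of Theorem \ref{thm2} for Case (B)}

\begin{proof}
Assume \eqref{star}, place the origin in $\Omega$, and let $d=\operatorname{diam}\Omega$. Let $x_0\in\Omega$ be a maximum point of
\[
P=\log H+\beta\log(-u)+\frac12|x|^2,\qquad\beta=k+\frac2\gamma+4d^2 .
\]
It is enough to bound $|u|^{k-1}H$ at $x_0$. Again we may suppose that $H\geqslant H_0$ and that $D^2u$ is diagonal there. From $\nabla P(x_0)=0$ we get
\[
\beta\frac{u_i^2}{u^2}=\frac1\beta\big((\log H)_i+x_i\big)^2\leqslant\gamma(\log H)_i^2+\frac12 .
\]
The first and second derivatives of $f=\log\psi(x)$ are bounded by the data. Lemmas \ref{jacobi} and \ref{elem} therefore give
\[
0\geqslant\LL P\geqslant\frac12\sum_iG_i-C-\frac{k\beta}{|u|}
\geqslant\frac c2\Big(\frac H{\sup\psi}\Big)^{\frac1{k-1}}-C-\frac{k\beta}{|u|}.
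\]
Multiplying by $|u|$ yields the required bound.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2} for Case (A)}

It suffices to verify \eqref{star} when $2k>n$. The open cone $\Gamma_k^{n+m}$ contains $(\one,0)\in\R^n\times\R^m$, and $|y|\leqslant a_1$. It therefore contains $(A\one,-y)$ for some $A=A(n,k,m,a_1)>0$. Adding $(\la,y)$, we see that $\kappa=\la+A\one\in\Gamma_k^n$. For each $l$, Lemma \ref{basic} (4) in $n-1$ variables gives
\[
-\kappa_l<q_k(\kappa|l)\leqslant\frac{n-k}{k(n-1)}\big(\s_1(\kappa)-\kappa_l\big).
\]
Rearranging and using $n-k\leqslant k-1$, we obtain
\[
-\kappa_l\leqslant\frac{n-k}{n(k-1)}\s_1(\kappa)\leqslant\frac1n\s_1(\kappa).
\]
Thus $\la_{\min}\geqslant-H/n-2A$. So \eqref{star} holds with $\de=\frac2{2n-1}$ and $H_0=1+2a_1+4n^2A$, and Sections 4 and 5 apply. \qed

\section{Condition (2) in Theorems \ref{thm1} and \ref{thm2}}

For solutions, Condition (2) implies Condition (1). Indeed, if all $a_r\geqslant0$, then
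\[
\prod_{j=1}^m(t+y_j)=t^m+\sum_{r=1}^ma_rt^{m-r}>0\quad\text{for }t>0,
\]
so no $y_j$ is negative. From $\la\in\Gamma_{k-1}^n$ and Lemma \ref{basic} (2) we get $(\la,y)\in\Gamma_{k-1}^{n+m}$. The equation gives $\s_k(\la,y)=\psi>0$, so $(\la,y)\in\Gamma_k^{n+m}$. Theorems \ref{thm1} and \ref{thm2} are now proved in all cases. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For large $R$, let $u_R(x)=R^{-2}u(Rx)-1$, and let $\Omega_R$ be the component of $\{u_R<0\}$ containing the origin. The growth condition bounds $\operatorname{diam}\Omega_R$ and $\sup_{\Omega_R}|u_R|$ uniformly in $R$. For fixed $X\in\R^n$ we have $X/R\in\Omega_R$ when $R$ is large, and $u_R(X/R)\to-1$. Theorem \ref{thm2} therefore bounds $|D^2u(X)|$ independently of $X$. The concave equation $\log F(D^2u)=0$ is then uniformly elliptic along $u$. The Evans--Krylov interior estimate \cite[Section 17.4]{GT} gives $[D^2u]_{C^s(B_R)}\leqslant CR^{-s}$ for some $s\in(0,1)$, with $C$ and $s$ independent of $R$. Letting $R\to\infty$ shows that $D^2u$ is constant.
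\end{proof}

\end{document}
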